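# A short proof of the Minahan–Putman theorem on abelian covers and the Torelli group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minahan and Putman studied the first homology of the Torelli group of a surface with one boundary component, with coefficients in the rational homology of the universal abelian cover. They proved that in genus $g\ge4$ it is a finite-dimensional algebraic representation of $\mathrm{Sp}_{2g}(\mathbb Z)$. We give a short proof by working one character of the deck group at a time. At a nontrivial character the homology vanishes, mainly because of an elementary Schur lemma. The lemmas of Nakayama and Artin–Rees then give the theorem. The proof also gives finite generation over $\mathbb Z$ and holds in the optimal range $g\ge3$.

## 1. Introduction

Let $\Sigma$ be a compact oriented surface of genus $g\ge2$ with one boundary component. Let $\bar\Sigma=\Sigma\cup D$ be the closed surface obtained by attaching a disk. Fix $*\in\partial\Sigma$ and put
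$$\pi=\pi_1(\Sigma,*),\qquad \bar\pi=\pi_1(\bar\Sigma,*),\qquad H=H_1(\Sigma;\mathbb Z)=H_1(\bar\Sigma;\mathbb Z).$$
The first homology groups of the universal abelian covers are
$$C=H_1([\pi,\pi];\mathbb Z),\qquad \bar C=H_1([\bar\pi,\bar\pi];\mathbb Z).$$

The mapping class group $\mathrm{Mod}_g^1$ of $\Sigma$ acts on $C$. Its quotient by the boundary twist $T_\partial$ is the once-punctured mapping class group $\mathrm{Mod}_{g,1}$, which acts on $\bar C$. The Torelli groups $\mathcal I=\mathcal I_g^1$ and $\mathcal I_{g,1}$ are the kernels of the actions of these two groups on $H$.

A subscript $\mathbb Q$ means $\otimes\,\mathbb Q$. A finite-dimensional representation of $\mathrm{Sp}_{2g}(\mathbb Z)$ over $\mathbb Q$ is *algebraic* if it extends to a representation of the algebraic group $\mathrm{Sp}_{2g}$.

### Previous results

Minahan and Putman [MP1, Theorems A and B] proved the following for $g\ge4$.

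- The spaces $H_1(\mathrm{Mod}_g^1;C_{\mathbb Q})$ and $H_1(\mathcal I_g^1;C_{\mathbb Q})$ are finite-dimensional, and the second is algebraic.
- The spaces $H_1(\mathrm{Mod}_{g,1};\bar C_{\mathbb Q})$ and $H_1(\mathcal I_{g,1};\bar C_{\mathbb Q})$ are infinite-dimensional.

The first statement is an input to their computation of the second rational homology of the Torelli group [MP2]. Putman [P] had earlier proved analogues for finite abelian covers.

To my knowledge, the only existing proof is that of [MP1]. It determines the kernel of the Reidemeister pairing $(\bar C_{\mathbb Q}\otimes\bar C_{\mathbb Q})_{\mathcal I_{g,1}}\to\mathbb Q[H]$ by generators and relations. This takes thirteen sections, together with a presentation theorem from a separate paper [MP3].

Gaifullin has since proved finite generation and rational algebraicity of the untwisted homology of Torelli groups in degrees at most $g-2$ [G1], and finite generation of the second homology in genus three [G2]. Those theorems allow at most one puncture or boundary component in total. The space $H_1(\mathcal I_g^1;C_{\mathbb Q})$ lies in the second homology of the Torelli group of a surface with one of each [MP1, §3], which they do not cover. We use no result from any of these papers.

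### Results

**Theorem A.** *Let $g\ge3$. Then $H_1(\mathrm{Mod}_g^1;C)$ and $H_1(\mathcal I_g^1;C)$ are finitely generated abelian groups, and $H_1(\mathcal I_g^1;C_{\mathbb Q})$ is a finite-dimensional algebraic representation of $\mathrm{Sp}_{2g}(\mathbb Z)$.*

**Theorem B.** *Let $g\ge2$. Then $H_1(\mathrm{Mod}_{g,1};\bar C_{\mathbb Q})$ and $H_1(\mathcal I_{g,1};\bar C_{\mathbb Q})$ are infinite-dimensional.*

Since homology commutes with $\otimes\,\mathbb Q$, these contain both main theorems of [MP1]. The integral statement and the lower genera are new. Theorem A fails for $g=2$ (Remark 7).

The main novelty is the proof, which rests on a statement about finite-dimensional representations.

**Theorem C.** *Let $g\ge3$, let $k$ be any field, and let $\chi\colon H\to k^\times$ be a nontrivial character. Let $V=H_1(\Sigma;k_\chi)$ be the twisted homology. Then $H_0(\mathcal I;V)=H_1(\mathcal I;V)=0$.*

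Once a character is fixed, the role of the Reidemeister pairing is played by the trace of a matrix. The computation with generators and relations is then replaced by Lemma 3.

Several ideas are borrowed. The use of the point-pushing subgroup, the comparison of $C$ with $\bar C$, and the use of commuting elements to kill boundary classes follow [P] and [MP1]. Proving finiteness by locating the support of a module in a character torus follows Dimca–Papadima [DP] and Dimca–Hain–Papadima [DHP]. The action of separating twists in the Magnus representation is well known [S2, CP]. Lemma 3 is related to results of Suzuki [S1] and Looijenga [L], but we prove it directly.

## 2. Classical inputs

Besides textbook material on surfaces [FM], group homology [Br] and commutative algebra, we use three results.

**(I) The Birman exact sequence** [FM, §4.2]. Let $P\subset\mathcal I$ be the kernel of $\mathrm{Mod}_g^1\to\mathrm{Mod}(\bar\Sigma)$. There is a central extension
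$$1\to\langle T_\partial\rangle\to P\to\bar\pi\to1,$$
compatible with the action of $\mathrm{Mod}_g^1$. An element of $P$ acts on $\bar\pi$ as conjugation by its image. Let $x$ be a simple loop crossing $D$ once, and let $c,c'$ bound an annular neighborhood of $x\cup D$. Then $T_cT_{c'}^{-1}\in P$ maps to $x^{\pm1}$.

**(II) Johnson's theorems** [J1, J2]. For $g\ge3$ the group $\mathcal I$ is finitely generated, and $H_1(\mathcal I;\mathbb Q)\cong\wedge^3H_{\mathbb Q}$ equivariantly.

**(III) Algebraic representations of $\mathrm{Sp}_{2g}(\mathbb Z)$ are closed under subquotients and extensions.** This standard fact is also used in [MP1]. For subquotients it follows from Zariski density. For extensions, every finite-dimensional representation over $\mathbb Q$ agrees with an algebraic one on a subgroup of finite index [BMS, Theorem 16.2]. It is therefore semisimple, so extensions split.

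We also record two standard exact sequences. Write $W_G$ for the coinvariants of a $G$-module $W$. If $K$ is normal in $G$, then
$$H_1(K;W)_G\to H_1(G;W)\to H_1(G/K;W_K)\to0\tag{1}$$
is exact. Next, let $\mathfrak a$ be the augmentation ideal of $\mathbb Z\mathcal I$. For an $\mathcal I$-module $W$ put $X(W)=\mathfrak a\otimes_{\mathbb Z\mathcal I}W$. Multiplication $\mu$ gives an exact sequence
$$0\to H_1(\mathcal I;W)\to X(W)\xrightarrow{\ \mu\ }W\to W_{\mathcal I}\to0.\tag{2}$$

## 3. Vanishing at a nontrivial character

### 3.1. The representations

Let $k$ be a commutative ring and $\chi\colon H\to k^\times$ a homomorphism. Let $M$ be the $k$-module generated by symbols $dx$, for $x\in\pi$, subject to
$$d(xy)=dx+\chi(x)\,dy.$$
Thus $d$ is the universal crossed homomorphism, and it sends a free basis of $\pi$ to a basis of $M$. The group $\mathcal I$ acts $k$-linearly by $f(dx)=d(f(x))$. It preserves the linear form
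$$\varepsilon\colon M\to k,\qquad \varepsilon(dx)=1-\chi(x).$$
Up to sign, $\varepsilon$ is the twisted cellular boundary map of a wedge of circles homotopy equivalent to $\Sigma$. So $V=\ker\varepsilon$ is $H_1(\Sigma;k_\chi)$.

With $[x,y]=xyx^{-1}y^{-1}$, the defining relation gives
$$d(yxy^{-1})=\chi(y)\,dx+(1-\chi(x))\,dy,\tag{3}$$
$$d[x,y]=(1-\chi(y))\,dx-(1-\chi(x))\,dy.\tag{4}$$

Let $\zeta\in\pi$ be the boundary loop. We orient the boundaries of $\Sigma$ and its subsurfaces by one convention, chosen so that $T_\partial(x)=\zeta x\zeta^{-1}$. By (3), $T_\partial$ acts trivially on $V$.

The vector $\delta=d\zeta\in V$ is fixed by $\mathcal I$. Since $\zeta=\prod[a_i,b_i]$ in a standard basis, (4) shows that $\delta\ne0$ whenever $\chi\ne1$.

**For the rest of §3, $k$ is a field and $\chi\ne1$.** Put
$$\bar M=M/k\delta,\qquad \bar V=V/k\delta,$$
so that $\dim\bar V=2g-2$. By (3), $d$ descends to $\bar\pi\to\bar M$, and this is the universal crossed homomorphism on $\bar\pi$. Also by (3), conjugation by $y\in\bar\pi$ acts on $\bar V$ as the scalar $\chi(y)$. So $P$ acts on $\bar V$ through the nontrivial character $P\to\bar\pi\to k^\times$, and $\bar V_P=0$.

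When $\chi(x)\ne1$ we write
$$e(x)=\frac{dx}{1-\chi(x)},\qquad\text{so that }\varepsilon(e(x))=1.$$

**Lemma 1.** *For any basis $y_1,\dots,y_{2g}$ of $H$ there is $f\in\mathrm{Mod}_g^1$ with $\chi(fy_i)\ne1$ for all $i$.*

*Proof.* The nontrivial finitely generated abelian group $\chi(H)$ maps onto $\mathbb Z/\ell$ for some prime $\ell$. Let $\psi\colon H\to\mathbb Z/\ell$ be the composite. The group $\mathrm{Mod}_g^1$ maps onto $\mathrm{Sp}_{2g}(\mathbb Z/\ell)$, which is transitive on nonzero linear forms. Choose $f$ so that $\psi(fy_i)=1$ for all $i$. ∎

### 3.2. Separating twists

A *splitting* is a decomposition $\Sigma=\Sigma_A\cup\Sigma_B$ along a properly embedded separating arc with one endpoint at $*$. It gives $\pi=A*B$, where $A$ and $B$ are the fundamental groups of the pieces. Call the splitting *good* if $\chi$ is nontrivial on both $A$ and $B$. Good splittings exist, by Lemma 1 applied to a standard basis.

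Let $\zeta_A\in[A,A]$ and $\zeta_B\in[B,B]$ be the boundary loops of the pieces. Put $\delta_A=d\zeta_A$ and $\delta_B=d\zeta_B$. Since $\zeta$ is the product of these two loops in some order, $\delta=\delta_A+\delta_B$.

Let $T_A,T_B\in\mathcal I$ be the boundary twists of the pieces. Their curves are isotopic in $\bar\Sigma$, so $T_AT_B^{-1}\in P$.

**Lemma 2.** *Let $g\ge2$.*

*(a) For every splitting, $(T_A-1)\bar V$ is the span of $\delta_A$ in $\bar V$.*

*(b) Let $a\in A$ and $b\in B$ satisfy $\chi(a)\ne1$ and $\chi(b)\ne1$. Then $v=e(a)-e(b)\in V$ satisfies $T_AT_B^{-1}v=v+\delta$.*

*(c) $V_P=0$.*

*Proof.* The twist $T_A$ conjugates $A$ by $\zeta_A$ and fixes $B$. By (3),
$$T_A(da)=da+(1-\chi(a))\,\delta_A,\qquad T_A(db)=db\qquad(a\in A,\ b\in B),$$
and symmetrically for $T_B$. So for $v$ as in (b), we have $T_Av=v+\delta_A$ and $T_B^{-1}v=v+\delta_B$. This proves (b), and it proves (a) for good splittings.

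If $\chi$ is trivial on $A$ or on $B$, then (4) gives $\delta_A=0$ or $\delta_B=0$. In either case $\delta_A$ vanishes in $\bar V$, and both spaces in (a) are zero.

Finally, $\delta$ vanishes in $V_P$ by (b). Hence $V_P=\bar V_P=0$. ∎

### 3.3. A Schur lemma

View $\bar\Sigma$ as a regular $4g$-gon with opposite sides identified, with $D$ a small disk at the center. Since $D$ is simply connected, we may use the center as the basepoint of $\bar\pi$.

The segments joining midpoints of opposite sides give simple loops $x_1,\dots,x_{2g}$. Any two of them cross exactly once, at the center, so each is nonseparating. Their complement is a disk, so they generate $\bar\pi$ and form a basis of $H$. Moving them by a mapping class as in Lemma 1, we may assume that
$$\chi(x_i)\ne1\quad\text{for all }i.$$

**Lemma 3.** *Let $g\ge3$ and $\phi\in\operatorname{End}(\bar V)$. If $f\phi f^{-1}-\phi$ is a scalar for every $f\in\mathcal I$, then $\phi$ is a scalar.*

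*Proof.* Put $e_i=e(x_i)\in\bar M$, and fix $i\ne j$. A regular neighborhood of $x_i\cup x_j$ is a one-holed torus whose boundary is freely homotopic to $[x_i,x_j]^{\pm1}$. Isotope this torus off $D$ and join it to $\partial\Sigma$ by a band. This gives a splitting in which $\zeta_A$ is conjugate in $\bar\pi$ to $[x_i,x_j]^{\pm1}$. By (4),
$$d[x_i,x_j]=(1-\chi(x_i))(1-\chi(x_j))\,(e_i-e_j).$$
So (3) and Lemma 2(a) give $(T_A-1)\bar V=k(e_i-e_j)$.

Write $T_A\phi T_A^{-1}-\phi=\lambda\in k$. Then
$$\lambda T_A=(T_A-1)\phi-\phi(T_A-1)$$
has rank at most $2$. Since $\dim\bar V\ge4$, we get $\lambda=0$. Thus $\phi$ commutes with $T_A$ and so preserves $k(e_i-e_j)$.

The $e_i$ span $\bar M$ and satisfy $\varepsilon(e_i)=1$, so the vectors $u_i=e_i-e_1$ span $\bar V$. We have shown that every $u_i$ and every $u_i-u_j$ is zero or an eigenvector of $\phi$. The difference of two eigenvectors with distinct eigenvalues is neither. So all nonzero $u_i$ have the same eigenvalue, and $\phi$ is a scalar. ∎

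### 3.4. The boundary class

Since $\delta$ is fixed by $\mathcal I$, the formula
$$\theta(f)=(f-1)\otimes\delta\in H_1(\mathcal I;V)\subset X(V)$$
defines a homomorphism $\theta\colon\mathcal I\to H_1(\mathcal I;V)$. The image of $H_1(P;k\delta)\to H_1(\mathcal I;V)$ is spanned by $\theta(P)$.

**Lemma 4.** *If $g\ge3$, then $\theta(P)=0$.*

*Proof.* Suppose that $f,h\in\mathcal I$ commute and that $v\in V$ satisfies $fv=v$ and $hv=v+\delta$. Then
$$\theta(f)=(f-1)(h-1)\otimes v=(h-1)\otimes(f-1)v=0.\tag{5}$$
We will always take $h=T_AT_B^{-1}$ and $v=e(a)-e(b)$ as in Lemma 2(b). For the central element $f=T_\partial$ any good splitting works, so $\theta(T_\partial)=0$.

Next let $f=T_cT_{c'}^{-1}$, where $c,c'$ are disjoint homologous nonseparating curves with $\chi(c)\ne1$. They cut $\Sigma$ into two pieces. Let $S$ be the piece containing $\partial\Sigma$. *We claim that $\theta(f)=0$ if $S$ has positive genus.*

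In that case $H_1(S)$ is generated by simple closed curves that do not separate $S$. Since $\chi(c)\ne1$, the character $\chi$ is nontrivial on one of these curves, and hence on some one-holed torus in $S$. Join this torus to $\partial\Sigma$ by a band in $S$ with a corner at $*$. The result is the piece $\Sigma_B$ of a splitting, and $c,c'$ lie in the interior of $\Sigma_A$.

Choose $b\in B$ with $\chi(b)\ne1$. The surface $S\cap\Sigma_A$ is connected, so it contains a based loop $a$ that is freely homotopic to $c$ and misses $c\cup c'$. Then $f$ fixes $a$ and $b$ and commutes with $T_A$ and $T_B$. So (5) proves the claim.

By (I), the group $P$ is generated by $T_\partial$ and the elements $T_cT_{c'}^{-1}$, where $c,c'$ bound an annular neighborhood of some $x_i\cup D$. Here $\chi(c)\ne1$. The complement of the annulus has genus $g-1\ge2$, so it contains a curve $c''$ that separates $c$ from $c'$ and has positive genus on both sides. The claim applies to both factors of
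$$T_cT_{c'}^{-1}=(T_cT_{c''}^{-1})(T_{c''}T_{c'}^{-1}).$$
Hence $\theta$ vanishes on a generating set of $P$. ∎

### 3.5. Proof of Theorem C

**Lemma 5.** *There is an isomorphism of $\mathcal I$-modules $H_1(P;\bar V)\cong\operatorname{End}(\bar V)$.*

*Proof.* Apply (1) to $\langle T_\partial\rangle\subset P$. The first term is $\bar V_P=0$, so $H_1(P;\bar V)\cong H_1(\bar\pi;\bar V)$. By Poincaré duality on $\bar\Sigma$, this is $H^1(\bar\pi;\bar V)$.

Since $\bar\pi$ acts on $\bar V$ by $\chi$, crossed homomorphisms $\bar\pi\to\bar V$ are the same as linear maps $\bar M\to\bar V$. The principal ones are the maps that factor through $\varepsilon$, that is, those vanishing on $\bar V$. So restriction to $\bar V$ identifies $H^1(\bar\pi;\bar V)$ with $\operatorname{End}(\bar V)$.

All three isomorphisms are natural under orientation-preserving maps that preserve $\chi$, so they are $\mathcal I$-equivariant. ∎

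*Proof of Theorem C.* By Lemma 2(c), $V_P=0$. Hence $H_0(\mathcal I;V)=0$, and by (1) the map $H_1(P;V)_{\mathcal I}\to H_1(\mathcal I;V)$ is onto.

The coefficient sequence $0\to k\delta\to V\to\bar V\to0$ and Lemma 5 give an exact sequence of $\mathcal I$-modules
$$H_1(P;k\delta)\to H_1(P;V)\to\operatorname{End}(\bar V)\xrightarrow{\ \beta\ }k\delta\to V_P=0.$$
The pairing $(\phi,\phi')\mapsto\operatorname{tr}(\phi\phi')$ identifies $\operatorname{End}(\bar V)$ equivariantly with its dual. By Lemma 3, the nonzero invariant functional $\beta$ is therefore a multiple of the trace.

It follows that the dual of $\ker\beta$ is $\operatorname{End}(\bar V)/k\cdot\mathrm{id}$. By Lemma 3 again, this has no nonzero invariant vector. So $(\ker\beta)_{\mathcal I}=0$.

Taking coinvariants is right exact, so $H_1(P;k\delta)$ maps onto $H_1(P;V)_{\mathcal I}$, and hence onto $H_1(\mathcal I;V)$. By Lemma 4 this last map is zero. Thus $H_1(\mathcal I;V)=0$. ∎

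## 4. Proofs of Theorems A and B

Let $R=\mathbb Z[H]$, a Noetherian domain, and let $J$ be its augmentation ideal. Conjugation makes $C$ an $R$-module. The group $\mathrm{Mod}_g^1$ acts on it semilinearly, and $\mathcal I$ acts $R$-linearly.

Apply the construction of §3.1 to the tautological character $H\to R^\times$. It gives the cellular chain complex of the universal abelian cover of a wedge of circles. So $d$ induces an exact sequence of $R[\mathcal I]$-modules
$$0\to C\to M_R\xrightarrow{\ \varepsilon\ }J\to0,\tag{6}$$
where $M_R$ is free of rank $2g$ over $R$. In particular $C$ is finitely generated over $R$.

**Proposition 6.** *The modules $C_P$ (for $g\ge2$) and $N=H_1(\mathcal I;C)$ (for $g\ge3$) are annihilated by a power of $J$ and are finitely generated abelian groups.*

*Proof.* Both are finitely generated over $R$. This is clear for $C_P$. For $N$, the group $\mathcal I$ is finitely generated by (II), so $\mathfrak a$ is a finitely generated right ideal. Hence $X(C)$ is finitely generated over $R$, and so is its submodule $N$.

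Let $\mathfrak p$ be a prime of $R$ that does not contain $J$, and let $k$ be its residue field. The character $\chi\colon H\to k^\times$ is nontrivial. Since $J_{\mathfrak p}=R_{\mathfrak p}$, the sequence (6) splits over $R_{\mathfrak p}$ after localization. So $C_{\mathfrak p}$ is free, and $C\otimes_Rk$ is the $\mathcal I$-module $V$ attached to $\chi$.

By Lemma 2(c), $C_P\otimes_Rk=V_P=0$. So $(C_P)_{\mathfrak p}=0$ by Nakayama's lemma.

For $g\ge3$, consider the map $\mu_{\mathfrak p}\colon X(C)_{\mathfrak p}\to C_{\mathfrak p}$ from (2). Its reduction modulo $\mathfrak p$ is $\mu\colon X(V)\to V$, which is an isomorphism by Theorem C. By Nakayama's lemma $\mu_{\mathfrak p}$ is onto, and it splits because $C_{\mathfrak p}$ is free. Its kernel $N_{\mathfrak p}$ therefore satisfies $N_{\mathfrak p}\otimes k=0$, so $N_{\mathfrak p}=0$.

Thus every prime in the support of either module contains $J$, so some $J^n$ annihilates that module. Finally, $R/J^n$ is a finitely generated abelian group. ∎

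*Proof of Theorem A.* Proposition 6 shows that $N=H_1(\mathcal I;C)$ is finitely generated. So is $C_{\mathcal I}$, being a quotient of $C_P$. By (1) there is an exact sequence
$$N\to H_1(\mathrm{Mod}_g^1;C)\to H_1(\mathrm{Sp}_{2g}(\mathbb Z);C_{\mathcal I}).$$
The right-hand term is finitely generated because $\mathrm{Sp}_{2g}(\mathbb Z)$ is a finitely generated group. Hence the middle term is finitely generated too.

It remains to prove algebraicity. Since a power of $J$ annihilates $N$, the Artin–Rees lemma gives $N\cap J^mX(C)=0$ for some $m$. As $X(C)/J^mX(C)=X(C/J^mC)$, the natural map
$$N\longrightarrow H_1(\mathcal I;C/J^mC)$$
is injective. It is $\mathrm{Sp}_{2g}(\mathbb Z)$-equivariant, because $\mathrm{Mod}_g^1$ preserves each $J^iC$.

We have $J/J^2\cong H$ and $C/JC=[\pi,\pi]/[\pi,[\pi,\pi]]\cong\wedge^2H$. So $Q_i=J^iC/J^{i+1}C$ is an equivariant quotient of $H^{\otimes i}\otimes\wedge^2H$. In particular $\mathcal I$ acts trivially on $Q_i$, and by (II)
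$$H_1(\mathcal I;Q_i)_{\mathbb Q}\cong\wedge^3H_{\mathbb Q}\otimes(Q_i)_{\mathbb Q}$$
is algebraic. By the long exact sequences in homology, (III) and induction on $m$, the space $H_1(\mathcal I;C/J^mC)_{\mathbb Q}$ is algebraic. So is its subrepresentation $N_{\mathbb Q}=H_1(\mathcal I;C_{\mathbb Q})$. ∎

*Proof of Theorem B.* Let $G$ be $\mathrm{Mod}_{g,1}$ or $\mathcal I_{g,1}$. It acts on $C$, since $T_\partial$ acts trivially there.

The group $\bar\pi$ is the quotient of $\pi$ by the normal closure of $\zeta$, so $\bar C=C/R\delta$. The vector $\delta$ is fixed by $G$ and is a nonzero element of the free module $M_R$. So $R\delta\cong R$ as a $G$-module, and we obtain an exact sequence
$$H_1(G;\bar C)\to R_G\to C_G.$$

The group $R_G$ is free abelian on the $G$-orbits in $H$. There are infinitely many orbits, since $G$ preserves divisibility. The group $C_G$ is a quotient of $C_P$, so it is finitely generated by Proposition 6. Hence $H_1(G;\bar C)$ has infinite rank. ∎

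**Remark 7.** The bound $g\ge3$ in Theorem A is sharp. Let $g=2$ and $W=(C_P)_{\mathbb Q}$. This space is finite-dimensional by Proposition 6, and it is nonzero because it maps onto $\wedge^2H_{\mathbb Q}$. Mess [Me] proved that $\mathcal I/P$, the Torelli group of the closed genus-two surface, is free of infinite rank. So $H_1(\mathcal I/P;W)$ is the kernel of a linear map $W^{\oplus\infty}\to W$ and is infinite-dimensional. By (1) it is a quotient of $H_1(\mathcal I;C_{\mathbb Q})$.
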